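\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\HOC}{\cH^{\mathrm{HOC}}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\res}{\operatorname{res}}

\title{The monodromy of hyperelliptic odd coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

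\begin{abstract}
A general hyperelliptic curve of genus $g$ has $\binom{3g}{g-1}2^{2g}$ hyperelliptic odd coverings of minimal degree $4g$, by a theorem of Moschetti and Pirola. We determine how these coverings are permuted as the curve varies: for $g\ge2$ the monodromy group is the full wreath product of $\fS_{2^{2g}}$ by $\fS_{2g+2}$. The symmetric group $\fS_{2^{2g}}$ also occurs for non-effective spin. We find the connected components of the Hurwitz space of hyperelliptic odd coverings in every degree $d\ge 4g$. For $d=4g$ there is one for each partition of $g-1$.
\end{abstract}
\maketitle

\section{Introduction}

A covering $C\to\bP^1$ is called odd when all its ramification indices are odd. It then determines a theta characteristic on $C$, whose parity is the invariant in Fried's description of the components of Hurwitz spaces of $3$-cycles \cite{Fr}. The odd coverings of minimal degree of a fixed general curve were counted in \cite{FMNP}. Moschetti and Pirola \cite{MP} considered a version of this problem with a symmetry.

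Let $C$ be a hyperelliptic curve of genus $g$, with involution $\sigma$ and Weierstrass divisor $W=P_1+\dots+P_{2g+2}$.

\begin{definition}[\cite{MP}]
A \emph{hyperelliptic odd covering} is an odd covering $h:C\to\bP^1$ such that $h\circ\sigma=-h$ and the set of poles of $h$ is $\{P_1,\dots,P_{2g+2}\}$. It is considered up to a non-zero constant factor.
\end{definition}

The polar divisor of $h$ is $2F+W$ for an effective divisor $F=\sum n_iP_i$. More generally, for arbitrary integers $n_i$, let $\cH_C(F)$ be the set of anti-invariant odd coverings, up to constants, which have order exactly $-(2n_i+1)$ at each $P_i$ and no poles outside $W$. If $\deg F=g-1$, their theta characteristic is $\cO_C(F)$, and every theta characteristic of $C$ has this form. Let $\HOC_{g,d}$ be the Hurwitz space of hyperelliptic odd coverings of degree $d$, let $H_g$ be the moduli space of hyperelliptic curves, and let
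$$\Phi:\HOC_{g,4g}\to H_g$$
be the forgetful map.

The main theorem of \cite{MP} states that, for $C$ general, $\cH_C(F)$ has $2^{2g}$ elements for each effective $F$ of degree $g-1$. Hence $\deg\Phi=\binom{3g}{g-1}2^{2g}$. Lian and Moschetti \cite{LM} extended this count to cyclic covers of the line and to other ramification indices, and their formula includes non-effective $F$. These results compute degrees. They do not say whether the $2^{2g}$ coverings lie on the same component, and the number of components of $\HOC_{g,4g}$ is left as a question at the end of \cite{MP}.

In genus one, with $F=0$, the four coverings form an orbit of the points of order two \cite[Section 5]{MP}. One might therefore expect the $2^{2g}$ coverings to carry a structure related to the $2$-torsion of the Jacobian. Our first theorem shows that they carry none.

\begin{theorem}\label{thm:one}
Let $g\ge2$ and let $F=\sum n_iP_i$ have degree $g-1$, with $n_i\in\bZ$. As $C$ varies among hyperelliptic curves with ordered Weierstrass points, the monodromy group of the $2^{2g}$ elements of $\cH_C(F)$ is the symmetric group $\fS_{2^{2g}}$.
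\end{theorem}

In particular the coverings cannot be expressed by radicals in the branch points of the curve. There is also no relation between the coverings attached to different effective divisors. Let $\cF$ be the set of the $\binom{3g}{g-1}$ effective divisors of degree $g-1$ supported on $W$, with its natural action of $\fS_{2g+2}$.

\begin{theorem}\label{thm:wreath}
For $g\ge2$ the monodromy group of $\Phi$ is
$$\Big(\prod_{F\in\cF}\fS_{2^{2g}}\Big)\rtimes\fS_{2g+2}.$$
\end{theorem}

The last theorem treats all the degrees which occur on a general curve, and answers the question of \cite{MP}.

\begin{theorem}\label{thm:comp}
Let $g\ge2$. A general hyperelliptic curve $C$ has a hyperelliptic odd covering of degree $d$ if and only if $4\mid d$ and $d\ge4g$. For such $d$ the following hold.
\begin{enumerate}
\item For each effective $F$ of degree $d/2-g-1$, the set $\cH_C(F)$ is open and dense in a smooth complete intersection of $2g$ quadrics in $\bP^{g+d/4}$.
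\item The connected components of $\HOC_{g,d}$ are irreducible and dominate $H_g$. They correspond, through the integers $n_i$, to the partitions of $d/2-g-1$ into at most $2g+2$ parts.
\end{enumerate}
In particular, the number of components of $\HOC_{g,4g}$ is the number of partitions of $g-1$.
\end{theorem}

The bound $d\ge 4g$ and the case $d=4g$ of (1) are due to \cite{MP}. The connectedness results for pure-cycle Hurwitz spaces \cite{LO} and for generic isoresidual fibres \cite{CGPT} do not give (2). Indeed, the quotient of $h$ by the involutions has two fibres with several ramification points, and the residues of $dh/h$ have vanishing partial sums.

We use the description by quadrics of \cite{MP}, in the polynomial form of \cite{LM}. As in \cite{Ha}, we prove that a monodromy group is symmetric by finding a transposition and establishing primitivity, and as in \cite{EH} we do so on degenerate curves. Degeneration alone only produces products of many transpositions. The main new step separates their factors by a first order invariant, which we call the centre of a covering.

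\subsection*{Plan of the paper}
Section \ref{sec:eq} sets up the equations, proves smoothness, and excludes components which do not dominate the moduli space. Section \ref{sec:ell} deals with genus one. Section \ref{sec:deg} describes the solutions when several Weierstrass points collide. The three theorems are proved in Section \ref{sec:mon}.

\subsection*{Notation}
We work over $\bC$. The space of polynomials in $x$ of degree at most $j$ is $\cP_j$. A property holds for a \emph{general} point if it holds on a dense Zariski open set. For a vector $(a_i)$ and a set $S$ of indices we put $a_S=\sum_{i\in S}a_i$.

\section{Hyperelliptic odd coverings with arbitrary spin}\label{sec:eq}

Let $g\ge1$. We index the Weierstrass points by a set $I$, choose an index $\infty\in I$, and put $J=I\setminus\{\infty\}$. Let $\Conf$ be the space of tuples $e=(e_i)_{i\in J}$ of distinct complex numbers, and let $C$ be the curve $y^2=f(x)=\prod_{i\in J}(x-e_i)$. We identify $F$ with the vector $(n_i)\in\bZ^I$ and set
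$$\beta_i=n_i+\tfrac12,\qquad u=\prod_{i\in J}(x-e_i)^{-\beta_i}=y^{-1}\prod_{i\in J}(x-e_i)^{-n_i}.$$
The anti-invariant elements of $H^0(C,\cO_C(2F+W))$ are the functions $h=uq$, where $q$ is a polynomial of degree at most $\beta_I$. We have
$$dh=D(q)\frac{u\,dx}{f},\qquad D(q)=fq'-qf\sum_{i\in J}\frac{\beta_i}{x-e_i}.$$
Since $\beta_J\notin\bZ$, every $q\ne0$ satisfies
\begin{equation}\label{eq:D}
\deg D(q)=\deg q+2g,\qquad D(q)(e_i)=-\beta_if'(e_i)q(e_i).
\end{equation}
Therefore $h\in\cH_C(F)$ if and only if
\begin{equation}\label{eq:main}
D(q)=p^2\tag{$\star$}
\end{equation}
for a polynomial $p$ of degree exactly $k=g+\beta_I/2$ with $p(e_i)\neq0$ for all $i$. From now on we assume that $k$ is an integer, so that $\deg F=2k-3g-1$. For $F$ effective the degree of the covering is $d=4(k-g)$.

Let $\Theta_F(e)\subset\bP(\cP_k)$ be the scheme defined by $p^2\in D(\cP_{2k-2g})$. It is empty if $k<g$, and otherwise it is cut out by $2g$ quadrics. The form $p^2u\,dx/f$ is anti-invariant with poles in $W$, so it has no residues. If it is exact, its anti-invariant primitive lies in $u\cP_{2k-2g}$. Thus $\Theta_F(e)$ is the zero scheme of
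$$p\longmapsto[p^2u\,dx/f]\in H^1(C,\bC).$$
In particular it depends neither on the coordinate $x$ nor on the choice of the index $\infty$. We regard $p$ as a section of $\cO_{\bP^1}(k)$ and put $e_\infty=\infty$. Then $\cH_C(F)$ is the open set $\Theta_F^\circ(e)$ where $p$ vanishes at no $e_i$, $i\in I$. We write $X_F$ and $X_F^\circ$ for the total spaces over $\Conf$.

\begin{lemma}\label{lem:smooth}
The scheme $X^\circ_F$ is empty or smooth of pure dimension $\dim\Conf+k-2g$. The polynomial $p$ has simple roots on a dense open subset of it.
\end{lemma}

\begin{proof}
We show that $(e,q,p)\mapsto D(q)-p^2\in\cP_{2k}$ is a submersion at the points in question. A variation $(\dot e,\dot q)$ changes $h$ by
\begin{equation}\label{eq:var}
\dot h=\frac{uN}{f},\qquad N=f\dot q+qf\sum_{i\in J}\frac{\beta_i\dot e_i}{x-e_i}.
\end{equation}
As $q(e_i)\ne0$, the map $(\dot e,\dot q)\mapsto N$ is an isomorphism onto $\cP_{2k+1}$. So $\dot h$ can be prescribed modulo $p^2$ at the roots of $p$. Since $D(q)=(f/u)h'$, the variation of $D(q)-p^2$ near these roots is
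$$(f/u)\dot h'-2p\dot p\pmod{p^2}.$$
The first term is arbitrary modulo $p$, and $2p\dot p$ is an arbitrary multiple of $p$ in $\cP_{2k}$. This proves the first claim. It also shows that $(\dot e,\dot q)$ extends to a tangent vector whenever $\dot h'\equiv0\pmod p$.

Suppose that $r$ is a root of multiplicity $\nu\ge2$. As $\nu+1\le2\nu-1$, we can choose such a tangent vector with $\dot h'$ vanishing to order exactly $\nu$ at $r$. Then $\dot p(r)\neq0$. This cannot happen on the dense open set where the multiplicities of the roots are locally constant.
\end{proof}

\begin{proposition}\label{prop:general}
Let $e$ be general. If $k<2g$, then $\Theta_F(e)$ is empty. If $k\ge2g$, it is a smooth complete intersection of $2g$ quadrics, in which $\Theta^\circ_F(e)$ is dense.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:smooth} and generic smoothness, $\Theta_F^\circ(e)$ is empty or smooth of dimension $k-2g$. Let $p\in\Theta_F(e)$ vanish to order $\nu_i$ at $e_i$, for $i\in I$. On the linear space of sections with at least these zeros, the map to $H^1(C,\bC)$ is the one attached to $\tilde F=F-2\sum\nu_iP_i$, and $p$ becomes a point of $\Theta^\circ_{\tilde F}(e)$. Only finitely many $\tilde F$ occur, so the first sentence applies to all of them. Hence the $2g$ quadrics have independent differentials at $p$, already on this linear space, and the stratum of $p$ has dimension $k-\nu_I-2g$. Finally, $2g$ quadrics in $\bP^k$ have a common zero when $k\ge2g$.
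\end{proof}

A general fibre cannot detect components of $X_F^\circ$ which lie over special curves. We exclude them by a summation which is familiar from the study of Bethe equations, see for instance \cite{SV}.

\begin{proposition}\label{prop:dom}
If $k\ge2g$, every irreducible component of $X_F^\circ$ dominates $\Conf$.
\end{proposition}

\begin{proof}
Let $Y$ be a component whose image has closure $Z\ne\Conf$. Choose a point of $Y$ at which $p$ has simple roots and whose image $e$ is a smooth point of $Z$. Let $(\gamma_i)\neq0$ be a covector annihilating $T_eZ$, and put $Q=\sum\gamma_i/(x-e_i)$.

Take any point of the fibre $Y_e$ at which $p$ has simple roots. Let $r$ be a root, and let $v$ be the principal part of $1/h'$ at $r$. The variation $\dot h=vh'$ has the form \eqref{eq:var} with $N=vp^2$, and $\dot e_i=-v(e_i)$ by \eqref{eq:D}. It equals $1+O((x-r)^2)$ at $r$ and has a double zero at the other roots. So it is tangent to $Y$, and the residue theorem gives
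\begin{equation}\label{eq:res}
\res_r\frac{Q\,dx}{h'}=\res_r Qv\,dx=-\sum\gamma_iv(e_i)=0.
\end{equation}

The fibre $Y_e$ has positive dimension at the chosen point. Take an irreducible curve in it through that point, and let $p_t$ run over the closure of the curve in $\bP(\cP_k)$. Write $p_t=p_0m_t$, where $p_0$ is the greatest common divisor of the $p_t$. Put $\psi=Qf/(up_0^2)$, which does not depend on $t$. For general $t$ the roots of $m_t$ are simple and avoid the zeros and poles of $\psi$. Since $Q/h'=\psi/m_t^2$, equation \eqref{eq:res} at such a root $r$ reads
$$\frac{\psi'}{\psi}(r)=\sum_{r'\ne r}\frac{2}{r-r'},$$
where $r'$ runs over the other roots of $m_t$.

Fix $i\in J$. The curve is complete, so $m_{t_0}(e_i)=0$ for some $t_0$. Let $\nu\geq1$ be the number of roots which tend to $e_i$ as $t\to t_0$. Multiply the last equation by $r-e_i$, sum over these roots and pass to the limit. We get $\nu\rho=\nu(\nu-1)$, where $\rho$ is the residue of $\psi'/\psi$ at $e_i$. This is absurd, because $\rho\in\frac12+\bZ$.
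\end{proof}

\subsection{The equations in minimal degree}
Assume from now on that $k=2g$, that is $\deg F=g-1$. Put $\mu_i=1-\beta_i$, so that $\mu_I=2$, and set
$$A=\frac pf=\sum_{i\in J}\frac{a_i}{x-e_i},\quad B=-\frac qf=\sum_{i\in J}\frac{b_i}{x-e_i},\quad U=uf,\quad M=\frac{U'}{U}=\sum_{i\in J}\frac{\mu_i}{x-e_i}.$$
Then $h=-UB$, and \eqref{eq:main} becomes $h'=UA^2$, or $A^2+B'+MB=0$. The double poles cancel exactly when $b_i=a_i^2/\beta_i$. With this substitution,
\begin{equation}\label{eq:H}
A^2+B'+MB=\sum_{i\in J}\frac{H_i}{x-e_i},\qquad H_i=\sum_{j\ne i}\frac{s_{ij}}{e_i-e_j},
\end{equation}
where $s_{ij}=2a_ia_j+\mu_ib_j+\mu_jb_i$. So $\Theta_F(e)$ is defined by the quadrics $H_i$ in the homogeneous coordinates $a_i$. They have the shape of the scattering equations of \cite{CHY}. From $a_i^2+\mu_ib_i=b_i$ we get
\begin{equation}\label{eq:sum}
\sum H_i=0,\qquad\sum e_iH_i=\sum_{i<j}s_{ij}=a_J^2-(1-\mu_J)b_J.
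\end{equation}
The section $p$ vanishes at $e_i$, $i\in J$, when $a_i=0$, and at infinity when $a_J=0$.

We denote by $\Omega_F$ the general fibre of $X_F$, which has $4^g$ points, and by $G_F$ its monodromy group over $\Conf$.

\begin{definition}
The \emph{centre} of a solution with $a_J\neq0$ is the number $\zeta$ such that $h'=a_J^2(x-\zeta)^{\mu_J-2}(1+O(x^{-2}))$ at infinity. Explicitly,
$$\zeta=\frac1{2-\mu_J}\sum_{i\in J}\Big(\frac{2a_i}{a_J}-\mu_i\Big)e_i.$$
\end{definition}

The centre is a multivalued algebraic function of $e$, and it commutes with affine changes of the coordinate $x$.

\section{Elliptic curves in degree four}\label{sec:ell}

Let $g=1$ and $J=\{1,2,3\}$, and write $4$ for the index $\infty$. The divisor $F$ has degree zero and is determined by an arbitrary triple of integers $(n_1,n_2,n_3)$. Put $c_1=\mu_2+\mu_3-1=-(n_2+n_3)$, and define $c_2,c_3$ cyclically.

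The equations $H_i=0$ say that $(s_{23},s_{31},s_{12})$ is proportional to $(e_2-e_3,e_3-e_1,e_1-e_2)$. Consider the net of conics $t_1s_{23}+t_2s_{31}+t_3s_{12}$. Then $\Theta_F(e)$ is the base scheme of the pencil formed by the members with $t_i=t-e_i$ and by
$$\Gamma=\{s_{23}+s_{31}+s_{12}=0\}.$$
The matrix of a member of the net has entries $t_3$ in position $(1,2)$ and $(\mu_2t_3+\mu_3t_2)/\beta_1$ in position $(1,1)$, and so on cyclically. Its determinant, multiplied by $\beta_1\beta_2\beta_3$, is
\begin{equation}\label{eq:E}
E=\mu_4t_1t_2t_3+(c_1t_1+c_2t_2+c_3t_3)(\mu_1t_2t_3+\mu_2t_1t_3+\mu_3t_1t_2).
\end{equation}
On the pencil, $E$ is a cubic in $t$ with leading coefficient $E(1,1,1)=2\beta_4^2\ne0$. In particular $\Gamma$ is a smooth conic.

\begin{lemma}\label{lem:conic}
The schemes $\Theta_F(e)$ are fibres of the morphism of degree four
$$\phi=(s_{23}:s_{31}:s_{12}):\Gamma\to\overline M_{0,4}\cong\bP^1,$$
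so $G_F$ is transitive. For $e\in\Conf$ the pencil contains no double line. If at most one of the $c_i$ vanishes, $G_F$ is primitive.
\end{lemma}

\begin{proof}
We first check that the $s_{ij}$ have no common zero. At such a point all the $a_i$ are non-zero, since $a_i=0$ gives $s_{ij}=\mu_ib_j$. The vectors $v_i=(\mu_i,a_i,b_i)$ are then an orthogonal basis for the bilinear form $2a\tilde a+\mu\tilde b+\tilde\mu b$, and $\langle v_i,v_i\rangle=2b_i$. Expanding $(0,0,1)$ in this basis gives $(0,0,1)=\sum\mu_iv_i/(2b_i)$. The last coordinate yields $\mu_J=2$, whereas $\mu_J\notin\bZ$.

Suppose that a member of the net equals $(\sum l_ia_i)^2$. Comparing coefficients gives $t_3=l_1l_2$, cyclically, and $l_i^2=l_i\sum_j\mu_jl_j$. Hence the non-zero $l_i$ are equal, and the corresponding $\mu_i$ add up to $1$. There are exactly two of them, say $l_1$ and $l_2$. Then $c_3=0$ and the conic is $s_{12}$, which belongs only to the pencil with $e_1=e_2$.

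If $G_F$ is imprimitive, $\phi$ is a composition of two double coverings of lines. Two of its fibres are then twice a divisor, so two different pencils contain a double line. Thus two of the $c_i$ vanish.
\end{proof}

By the classification of pencils of conics, $\Theta_F(e)$ is reduced if $E$ has three distinct roots. If $E$ has a double and a simple root, $\Theta_F(e)$ consists of a double point and two simple points, because there is no double line.

By \eqref{eq:D}, a solution which vanishes at infinity has $\deg p=1$ and constant $q$. It exists exactly when the quadratic polynomial $D(1)$ is a square, that is, when its discriminant
$$\Lambda(e)=\sum_{\text{cyclic}}(\beta_2+\beta_3)^2(e_1-e_2)(e_1-e_3)$$
vanishes.

\begin{definition}
A point $e\in\Conf$ is a \emph{good branch point} if $\Theta_F(e)$ consists of a double point and two simple points, and $\Lambda(e)\neq0$. The triple $(n_1,n_2,n_3)$ is \emph{good} if it has a good branch point, and \emph{primitive} if $G_F$ is primitive.
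\end{definition}

\begin{lemma}\label{lem:even}
If $n_1+n_2$ is even and non-zero, the triple is good.
\end{lemma}

\begin{proof}
Take $e=(0,\lambda,1)$. Then $2E\in\bZ[\lambda,t]$ has odd leading coefficient in $t$. Let $\Delta\in\bZ[\lambda]$ be its discriminant. At $\lambda=0$ we have
$$E=t(\beta_4t-c_3)(2\beta_4t-1-c_3),$$
so $\Delta(0)\neq0$, since $c_3\notin\{0,\pm1\}$. As $c_3$ is even and $c_1\equiv c_2\pmod 2$,
$$2E\equiv t(t+\lambda)(t+1)+c_1\lambda(t^2+\lambda)\pmod2.$$
For both parities of $c_1$ this gives $\Delta\equiv\lambda^2(1+\lambda)^2\pmod 2$. Hence $\Delta$ has a root $\lambda_0\ne0$ of positive valuation in $\overline\bQ_2$.

At $\lambda_0$ the cubic $2E$ reduces to $t^2(t+1)$, so it has no triple root. Moreover $\Lambda\in\bZ[\lambda]$ has the odd constant term $(n_1+n_2+1)^2$, so it does not vanish at $\lambda_0$. Any complex conjugate of the algebraic number $\lambda_0$ is a good branch point.
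\end{proof}

\begin{lemma}\label{lem:iso}
For $n\neq0$ the triple $(0,0,n)$ has a good branch point $e^0$ with the following properties.
\begin{enumerate}
\item The fibres over $e^0$ for the triples $(n,0,0)$ and $(0,n,0)$ are reduced.
\item $\Lambda(e^0)\neq0$ for every triple of non-negative integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e=(-1,1,\lambda)$ and $\tau=(1-2n)t$. Formula \eqref{eq:E} becomes
$$2(1-2n)E=\tau(\tau^2-1-4n^2)-\lambda(\tau^2-1+4n^2).$$
So the branch points are critical values of $\lambda=\tau(\tau^2-1-4n^2)/(\tau^2-1+4n^2)$. Put $N=|n|$ and $r=\sqrt{5N^2-1}$. The critical points are simple and are given by $\tau^2=1-8N^2\pm4Nr$. One of these two numbers is positive and the other is negative. Hence there are two real critical values $\pm\lambda_1$ and two purely imaginary ones $\pm\lambda_0$. In other words, at a branch point the triangle $e_1e_2e_3$ is flat, or isosceles with apex $e_3$. Substitution gives
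$$1-\lambda_0^2=\frac{8N(2N+r)^2}{N+r}>4.$$
Thus the triangle $e^0=(-1,1,\lambda_0)$ is neither flat nor equilateral, which proves (1).

The number $1-\lambda_0^2$ is not the square of a rational number. If $r$ is irrational, it has the Galois conjugate $1-\lambda_1^2\le1$, so it is irrational. If $r$ is an integer, then $N$ is odd and $r$ is even, so its $2$-adic valuation is odd. Now, for any triple,
$$\Lambda(e^0)=2(\beta_2+\beta_3)^2(1+\lambda_0)+2(\beta_1+\beta_3)^2(1-\lambda_0)-(\beta_1+\beta_2)^2(1-\lambda_0^2).$$
If $\beta_1=\beta_2$, this does not vanish, by what we have just shown. In particular $e^0$ is a good branch point for $(0,0,n)$. If the $\beta_i$ are positive and $\beta_1\ne\beta_2$, it has non-zero imaginary part. This proves (2).
\end{proof}

\begin{lemma}\label{lem:centre1}
For general $e$ the four centres are distinct, and no partial derivative of a branch of $\zeta$ vanishes identically. If two triples of non-negative integers have a common local branch of $\zeta$, their vectors $(\beta_1,\beta_2,\beta_3)$ are proportional.
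\end{lemma}

\begin{proof}
Normalize $p=x^2+p_1x+p_0$. For fixed $e$, the centre is a non-constant affine function of $p_1$. If two solutions $p,\tilde p$ have the same centre, their difference is a constant. Then $p^2-\tilde p^2$ has degree two and lies in the image of $D$, so $p+\tilde p$ is proportional to $D(1)$. This expresses $p_1$ as a polynomial in $e$. If this happens for general $e$, then by transitivity all four solutions have the same $p_1$. They would be four collinear points of $\Gamma$, which is impossible.

If a branch did not depend on $e_1$, affine equivariance would make it a linear function of $e_2$ and $e_3$. By transitivity all the branches would coincide.

Two triples with a common branch have the same set of branches. The points of $\Conf$ near which some branch is unbounded are those with a solution of degree one, that is, the zeros of $\Lambda$. Now $\Lambda$ is a binary quadratic form in the differences of the $e_i$. When the $\beta_i$ are positive it has no zero with exactly two $e_i$ equal, so its zeros in $\Conf$ determine it up to a constant. Its values at $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ are the squares of the positive numbers $\beta_i+\beta_j$. So it determines $(\beta_1:\beta_2:\beta_3)$.
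\end{proof}

\section{Degenerations of the equation}\label{sec:deg}

Let $g\ge2$, and write $I=S\sqcup T$ with $|S|$ and $|T|$ odd and at least $3$. Let $F_S$ be the vector indexed by $S\cup\{*\}$ which agrees with $F$ on $S$ and has $\mu_*=2-\mu_S=\mu_T$. It defines a problem of minimal degree in genus $(|S|-1)/2$. We denote the corresponding objects by $\Theta_S$, $X_S$, $\Omega_S$, $G_S$, $\zeta_S$, and likewise for $T$. The two genera add up to $g$. If $|T|=3$, then $F_T$ is the divisor of Section \ref{sec:ell} given by the triple $F|_T$.

Assume that $\infty\in T$, and let the points of $S$ collide:
$$e_i=e_*+\epsilon\xi_i\qquad(i\in S).$$
The tuple $\xi$ is a configuration for $F_S$, with $*$ at infinity. The point $e_*$ and the $e_j$ with $j\in T\cap J$ form a configuration $e^T$ for $F_T$.

\begin{proposition}\label{prop:deg}
Suppose that $\Theta_S(\xi)$ is finite and reduced, that $\Theta_T(e^T)$ is finite, and that no point of either scheme vanishes at $*$.
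\begin{enumerate}
\item Near $(e^T,\xi,0)$, the family $X_F$ extends across $\epsilon=0$ to a finite flat family $Y$, cut out by $2g$ quadrics, whose restriction to $\epsilon=0$ is $X_T\times X_S$. In particular $Y$ is a disjoint union of families $Y_\omega$, with $\omega\in\Theta_S(\xi)$.
\item Fix $\xi$. The identification $Y_\omega|_{\epsilon=0}=X_T$ extends to a morphism $\Psi:Y_\omega|_{\epsilon^2=0}\to X_T$. It lies over the map which replaces $e_*$ by $e_*+\epsilon\zeta_S(\omega)$ and fixes the other points of $e^T$. Where $a_J\neq0$, it satisfies $\zeta_T\circ\Psi=\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $i_0\in S$. Define $Y$ by the equations $\epsilon H_i$ for $i\in S\setminus\{i_0\}$ and $H_j$ for $j\in J\setminus S$. They are holomorphic at $\epsilon=0$. There the first group defines the cone over $\Theta_S(\xi)$, and by \eqref{eq:sum} it implies $b_S=a_S^2/(1-\mu_S)$. The second group then becomes the system of $\Theta_T(e^T)$, with $a_*=a_S$.

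If $a_S=0$, the first hypothesis on $*$ forces $a_i=0$ for $i\in S$, and the second forces $a=0$. So we can normalize $a_S=1$, and the fibre is the product. Being a proper family of zero-dimensional complete intersections, $Y$ is finite and flat.

(2) Translating $\xi$ by $-\zeta_S(\omega)$ and $e_*$ by $\epsilon\zeta_S(\omega)$, we may assume $\zeta_S(\omega)=0$. We compute with functions on $Y_\omega$ modulo $\epsilon^2$. By \eqref{eq:H} and \eqref{eq:sum},
$$A^2+B'+MB=\sum_{i\ne i_0}\frac{(e_i-e_{i_0})H_i}{(x-e_i)(x-e_{i_0})}=0.$$
Put $z=x-e_*$ and $\kappa=\sum_{i\in S}\mu_i\xi_i$. For $i\in S$ we have $1/(x-e_i)=1/z+\epsilon\xi_i/z^2$. Hence
$$U=(1-\epsilon\kappa/z)\,\hat U,\qquad M=\hat M+\epsilon\kappa/z^2,$$
where $\hat U$ and $\hat M$ are the functions attached to $F_T$. Since $\zeta_S(\omega)=0$, the coefficient of $z^{-2}$ in $A$ is $\epsilon\sum_{i\in S}a_i\xi_i=\epsilon\kappa/2$. Define
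$$\hat A=\Big(1-\frac{\epsilon\kappa}{2z}\Big)A,\qquad\hat B=\Big(1-\frac{\epsilon\kappa}{z}\Big)B.$$
Then $\hat A$ has simple poles, $\hat B$ has at most a double pole at $e_*$, and
$$\hat A^2+\hat B'+\hat M\hat B=(1-\epsilon\kappa/z)(A^2+B'+MB)=0.$$
The coefficient of $z^{-3}$ on the left is $\mu_S-2\neq0$ times the coefficient of $z^{-2}$ in $\hat B$. So $\hat B$ has simple poles too, and $\hat A$ defines the morphism $\Psi$. The centres agree because $\hat U\hat A^2=UA^2$.
\end{proof}

By Proposition \ref{prop:general} the hypotheses hold for general $e^T$ and $\xi$.

\begin{corollary}\label{cor:prod}
There is an identification $\Omega_F=\Omega_T\times\Omega_S$ under which $G_F\supset G_T\times G_S$. The group $G_F$ is transitive in every genus.
\end{corollary}

\begin{proof}
Move $e^T$ and $\xi$ along loops of general configurations, keeping $\epsilon$ small. Transitivity follows by induction from Lemma \ref{lem:conic}.
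\end{proof}

The sets $\Omega_T\times\{\omega\}$ and $\{\omega'\}\times\Omega_S$ are the orbits of the loops in the two factors of the boundary divisor $M_{0,T\cup\{*\}}\times M_{0,S\cup\{*\}}$ of $\overline M_{0,I}$. So the product structure is the same whether $\infty$ is chosen in $S$ or in $T$.

\begin{lemma}\label{lem:centre}
In every genus, the $4^g$ centres over a general $e$ are distinct, and no partial derivative of a branch of $\zeta$ vanishes identically. If two vectors which are non-negative on $J$ have a common local branch of $\zeta$, their vectors $(\beta_i)_{i\in J}$ are proportional.
\end{lemma}

\begin{proof}
We use induction on $g$, starting from Lemma \ref{lem:centre1}. Let $S$ be any subset of $J$ with three elements. By Proposition \ref{prop:deg}, near a general $(e^T,\xi,0)$ the branches of $\zeta$ are
$$\zeta_T+\epsilon\,\frac{\partial\zeta_T}{\partial e_*}\,\zeta_S+O(\epsilon^2),$$
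one for each pair of branches of $\zeta_T$ and $\zeta_S$. By induction $\partial\zeta_T/\partial e_*\not\equiv0$, so the expansion determines the pair. Therefore the branches are distinct. Each of them depends on every $\xi_i$, and $S$ was arbitrary, so by transitivity no partial derivative vanishes identically.

Two vectors with a common branch have the same set of branches. Comparing expansions, they have a common branch of $\zeta_S$. By Lemma \ref{lem:centre1} their vectors $\beta$ are proportional on every $S$, hence on $J$.
\end{proof}

Now take $|T|=3$. Fix the two finite points of $T$ and use $z=e_*$ as a coordinate on $M_{0,4}$. Fix also a general $\xi$. For small $\epsilon\neq0$ we regard $Y_\omega$ as a covering of a disc in the $z$-line.

\begin{proposition}\label{prop:split}
Suppose that no point of $\Theta_T(z_0)$ vanishes at $*$. Then all the branch points of $Y_\omega$ near $z_0$ have the form
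$$z=z_0-\epsilon\zeta_S(\omega)+O(\epsilon^2).$$
There are none if $\Theta_T(z_0)$ is reduced. If $z_0$ is a good branch point there is exactly one, and its monodromy on the whole of $\Omega_F$ is a transposition of two points of $\Omega_T\times\{\omega\}$.
\end{proposition}

\begin{proof}
Let $z$ and $\epsilon$ vary. The scheme $Y_\omega|_{\epsilon=0}$ is an open subset of the smooth conic $\Gamma$. So $Y_\omega$ is a smooth surface, on which $\epsilon$ has non-zero differential.

At a point of $\phi^{-1}(z_0)$ choose a coordinate $w$ on $\Gamma$ with $\phi=z_0+w^r$. Extend $\Psi^*w$ to a local function on $Y_\omega$, again called $w$. Then $(w,\epsilon)$ are local coordinates, and Proposition \ref{prop:deg} gives
$$z=z_0+w^r-\epsilon\zeta_S(\omega)+\epsilon^2\chi(w,\epsilon)$$
with $\chi$ holomorphic. For fixed small $\epsilon$ there is no critical point if $r=1$. If $r\ge2$, the critical points satisfy $w^{r-1}=O(\epsilon^2)$, which gives the formula. If $r=2$, there is a single critical point and it is simple. Finally, by Lemma \ref{lem:centre}, different $\omega$ give different branch points.
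\end{proof}

\section{The monodromy of hyperelliptic odd coverings}\label{sec:mon}

\begin{lemma}\label{lem:transp}
For $g\geq2$ the group $G_F$ contains a transposition.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:split} it suffices to find a good triple among the $n_i$. If two entries have an even non-zero sum, we apply Lemma \ref{lem:even}. Otherwise any two entries of the same parity add up to zero. Then at most two entries are odd, and the even ones, being at least four, all vanish. As $\deg F\neq0$, there is a triple $(0,0,n)$ with $n\ne0$, and we apply Lemma \ref{lem:iso}.
\end{proof}

Recall that a primitive permutation group which contains a transposition is the symmetric group.

\subsection{Genus two}

\begin{lemma}\label{lem:g2eff}
Theorem \ref{thm:one} holds for $g=2$ and $F$ effective.
\end{lemma}

\begin{proof}
We may take $F=P_\infty$. Then $D(q)=fq'-\frac12f'q$, so the family descends to the space of monic quintics $f$ with distinct roots. Let $\tilde G$ be the monodromy group over this space. It contains $G_F$ as a normal subgroup. By Lemma \ref{lem:transp} it is enough to prove that $\tilde G$ is primitive.

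For $f=x^5-1$ we have $2D(x^j)=(2j-5)x^{j+4}-2jx^{j-1}$. So $p=\sum p_jx^j$ is a solution if and only if
\begin{align*}
3p_0^2&=4(p_1p_4+p_2p_3), & p_0p_1&=2(2p_2p_4+p_3^2),\\
2p_0p_2+p_1^2&=-12p_3p_4, & 3(p_0p_3+p_1p_2)&=-4p_4^2.
\end{align*}
Suppose $p_2=0$. If one of the other coefficients vanishes, they all do. Otherwise the two equations on the left give $p_0^2p_1=-16p_3p_4^2$, while the two on the right give $3p_0^2p_1=-8p_3p_4^2$, a contradiction. So the fibre misses a hyperplane and is finite.

Let $\theta$ be a primitive fifth root of unity. The substitution $x\mapsto\theta x$ acts on the fibre. Its only fixed point is $p=x^2$, and the linear terms of the equations show that this point is reduced. Join a general quintic near $x^5-1$ to its transform under $\theta$ by a path which stays near $x^5-1$, and return by rotating the coordinate $x$. The resulting element of $\tilde G$ permutes the groups of sheets converging to the points of the fibre as $\theta$ does. So it fixes one sheet, and its other cycles have length divisible by $5$.

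A block containing the fixed sheet therefore has cardinality congruent to $1$ modulo $5$. This cardinality divides $16$, so it is $1$ or $16$.
\end{proof}

\begin{lemma}\label{lem:g2}
Theorem \ref{thm:one} holds for $g=2$ and $F$ not effective.
\end{lemma}

\begin{proof}
The transpositions of $G_F$ generate a normal subgroup, which is the product of the symmetric groups of its orbits. These orbits form a system of blocks, and we must show that there is only one.

Split $I$ into two triples $T$ and $S$. If $T$ is good and primitive, Proposition \ref{prop:split} and Corollary \ref{cor:prod} show that each set $\Omega_T\times\{\omega\}$ lies in a block. If moreover $S$ is good, two of these sets lie in the same block. So there are at most two blocks, and only one if $S$ is also primitive.

Call a triple \emph{fine} if no two of its entries add up to zero, or if it is a permutation of $(0,0,n)$ with $n\ne0$. By Lemmas \ref{lem:conic}, \ref{lem:even} and \ref{lem:iso}, a fine triple is good and primitive. Every non-zero triple without two entries of opposite signs is fine.

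The six entries of $F$ add up to $1$, and both signs occur. If each sign occurs at most three times, we separate the positive entries from the negative ones and obtain two fine triples. Otherwise at least four entries have the same sign, and it suffices to find a fine triple containing all the entries of the other sign.

If there is one such entry $b$, the other entries have absolute value less than $|b|$. So $b$ forms a fine triple with any two non-zero ones. If there are two, $b$ and $b'$, they form a fine triple with any of the other four entries different from $-b$ and $-b'$. Suppose that there is no such entry. If two of the four were $-b$ and $-b'$, the remaining two would have the same sign and sum $1$, which is impossible. Hence, up to order,
$$F=(a,a,a,a,-a,1-3a),\qquad a\neq0.$$

Here $(a,a,1-3a)$ is fine and $(a,a,-a)$ is good, so there are at most two blocks. Now use the splitting into $(a,a,a)$ and $(a,-a,1-3a)$, both of which are primitive. A block meets each set $\Omega_T\times\{\omega\}$ in a block of $G_T$ or not at all, and its non-empty intersections have the same size. A block with eight points would thus be a union of two of these sets. This contradicts the primitivity of $G_S$.
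\end{proof}

\subsection{Arbitrary genus}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We use induction on $g$, and may assume $g\ge3$. Let two disjoint triples $S_1,S_2\subset J$ collide, with independent parameters $\epsilon_1,\epsilon_2$. Take as equations $\epsilon_lH_i$ for two indices $i$ in each $S_l$, the sum $\sum_{i\in S_2}H_i$, and $H_j$ for $j\in J\setminus(S_1\cup S_2)$. They are holomorphic in $\epsilon_1$ and $\epsilon_2$.

The computation in Proposition \ref{prop:deg}(1) identifies the fibre at $\epsilon_1=\epsilon_2=0$, for general configurations, with a reduced product $\Omega_1\times\Omega_0\times\Omega_2$. Here $\Omega_l=\Omega_{S_l}$ for $l=1,2$, and $\Omega_0$ has $4^{g-2}\geq4$ points. Along $\epsilon_l=0$ the family is the one of that proposition for $S=S_l$. By Corollary \ref{cor:prod} and induction, $G_F$ contains
$$\fS(\Omega_1\times\Omega_0)\times1\qquad\text{and}\qquad1\times\fS(\Omega_0\times\Omega_2).$$

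These two subgroups generate a $2$-transitive group. Indeed, given two distinct points, the first subgroup can give them the same prescribed first coordinate while keeping their images in $\Omega_0\times\Omega_2$ distinct. The second subgroup then moves these images to any prescribed pair. We conclude by Lemma \ref{lem:transp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
Let $G\subset\prod_{F\in\cF}\fS(\Omega_F)$ be the monodromy group of all the families together, over the space of curves with ordered Weierstrass points. This space is connected and generically Galois over $H_g$ with group $\fS_{2g+2}$. So it suffices to show that $G$ contains every factor $\fS(\Omega_F)$. We argue by descending induction on the cardinality of the support of $F$.

Every element of $\cF$ has at least $g+3\geq5$ zero entries. Choose a triple $T$ with $F|_T=(0,0,n)$ and $n>0$, take $\infty\in T$, and put $S=I\setminus T$. Let $z_0$ be the branch point of Lemma \ref{lem:iso}. By part (2) of that lemma, Proposition \ref{prop:split} applies at $z_0$ to every $\tilde F\in\cF$.

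Choose $\xi$ general for all of them, and choose $\omega\in\Theta_S(\xi)$ for $F$. Take $\delta>0$ smaller than the distance from $\zeta_S(\omega)$ to every different centre over $\xi$, for all the $\tilde F_S$. For small $\epsilon$, the circle of radius $\delta|\epsilon|$ around $z_0-\epsilon\zeta_S(\omega)$ defines an element $\gamma\in G$ which acts on $\Omega_F$ as a transposition.

Suppose that $\gamma$ acts non-trivially on $\Omega_{\tilde F}$, with $\tilde F\ne F$. By Proposition \ref{prop:split}, $z_0$ is a branch point for the triple $\tilde F|_T$, and $\zeta_S(\omega)$ is also a centre for $\tilde F_S$. As $\xi$ is general, the two centre functions have a common branch. By Lemma \ref{lem:centre} the vectors $\beta$ and $\tilde\beta$ are proportional on $S$. Both have minimum $\frac12$ on $S$, so $\tilde F|_S=F|_S$.

It follows that $\tilde F|_T$ has sum $n$. It is not $(0,0,n)$, and by Lemma \ref{lem:iso}(1) it is neither $(n,0,0)$ nor $(0,n,0)$. So the support of $\tilde F$ is larger than that of $F$, and $\fS(\Omega_{\tilde F})\subset G$ by induction.

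Correcting $\gamma$ by elements of these factors, we obtain a transposition of $\Omega_F$ which acts trivially on all the other sets. By Theorem \ref{thm:one} its conjugates in $G$ generate $\fS(\Omega_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Since $d=4(k-g)$, the first assertion and (1) follow from Proposition \ref{prop:general}.

Let $k\geq2g$. By Lemma \ref{lem:smooth} and Proposition \ref{prop:dom}, the space $X_F^\circ$ is smooth and all its components dominate $\Conf$. If $k=2g$, the monodromy of the general fibre is transitive. If $k>2g$, the general fibre is open and dense in a smooth complete intersection of positive dimension, so it is irreducible. In both cases $X_F^\circ$ is irreducible.

The Hurwitz space is obtained from the disjoint union of the $X_F^\circ$, with $F$ effective of degree $d/2-g-1$, by dividing by the affine group and by $\fS_{2g+2}$. So its components correspond to the orbits of $\fS_{2g+2}$ on these divisors, which are the partitions in the statement.
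\end{proof}

\begin{remark}
The tangent vector $vh'$ in the proof of Proposition \ref{prop:dom} moves the critical value at one root of $p$ and fixes those at the other roots. So the coverings with $2k$ triple points over distinct values in $\bC^*$ are dense in $\HOC_{g,d}$. Theorem \ref{thm:comp}(2) therefore also holds if the Hurwitz space is defined with this fixed branching type.
\end{remark}

\begin{remark}
Let $g\geq2$ and $\deg F=g-1$. At the branch points of Proposition \ref{prop:split} the set $\cH_C(F)$ has fewer than $2^{2g}$ elements, so the count of \cite{MP} does not hold for every curve. It may still hold with multiplicities, that is, $\Theta_F(e)$ may be finite for every $e$. We have not been able to decide this. It is true outside a closed set of codimension at least two. Indeed, the strata of $X_F\setminus X_F^\circ$ have smaller dimension by Lemma \ref{lem:smooth}, so $X_F$ is irreducible of the same dimension as $\Conf$. The components of $\HOC_{g,d}$ for $d<4g$, where only special curves occur, are also not determined here.
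\end{remark}

\end{document}
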